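\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\co}[1]{\langle #1\rangle_n}

\title{\textbf{Highest Trees of Random Mappings:\\ Complete Expansions and Growing Parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the probability that a random mapping of $n$ elements has a unique highest tree admits a complete asymptotic expansion in powers of $n^{-1/2}$, which begins
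\[
1-\sqrt{\tfrac{\pi}{8}}\,n^{-1/2}+\tfrac12\,n^{-1}-\tfrac{7}{12}\sqrt{\tfrac{\pi}{8}}\,n^{-3/2}+\cdots .
\]
Berlinkov had established the term of order $n^{-1/2}$ and predicted the next one from numerical data. We obtain such an expansion for the probability that the two highest subtrees rooted at distance $c$ from the cycles differ in height by less than $j$, with an error bound that is uniform in $c$ and $j$. For $j=o(\sqrt n)$, the first-order formula $(2j-1)\sqrt{\pi/(8n)}$ is shown to hold up to a sharp threshold at $c=\pi\sqrt{n/\ln(n/j^2)}$. Finally, we determine the constant in Berlinkov's crown theorem and allow its parameter to grow.
\end{abstract}

\section{Introduction}
Let $g$ be chosen uniformly from the set $\Sigma_n$ of the $n^n$ mappings of $\{1,\dots,n\}$ into itself. The arcs $x\to g(x)$ form disjoint cycles, with a rooted tree attached at each cyclic vertex. The largest height of these trees is denoted by $\hgt(g)$.

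The distribution of $\hgt(g)$ was studied by Sachkov \cite{sachkov} and Proskurin \cite{proskurin}. On the scale $\sqrt n$ the trees correspond to the excursions of a Brownian bridge, by a theorem of Aldous and Pitman \cite{ap}, and the ranked heights of these excursions are known \cite{py}. Exact ties are invisible on that scale. They were analysed by Berlinkov \cite{ber}, whose main theorem states that the highest tree fails to be unique with probability $\sqrt{\pi/8}\,n^{-1/2}+o(n^{-1/2})$.

Berlinkov also treated \emph{$c$-branches}, the subtrees whose roots lie at distance $c$ from the cycles. For fixed $c$ and $j$, he showed that the two highest $c$-branches differ in height by less than $j$ with probability asymptotic to $(2j-1)\sqrt{\pi/(8n)}$. The part of the highest $c$-branch that rises above all the others is its \emph{crown}. For fixed $\alpha>1$, he showed that the crown fails to have more than $\alpha$ vertices per root with probability $\Theta(n^{-1/2})$. To our knowledge these are the best results available. His paper ends with three problems: to prove the second-order term suggested by his tables, to find the constant for the crown, and to find how fast $c$, $j$ and $\alpha$ may grow. We treat all three.

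\paragraph{Results.} Theorem~\ref{th:main} expands the probability of a unique highest tree to all orders. No logarithms occur, and each coefficient is given by a finite computation. Theorem~\ref{th:gap} extends this to every value of the gap between the two highest $c$-branches, uniformly in all parameters. For fixed $c$ it gives the tie probability
\begin{equation}\label{eq:tie}
\sqrt{\frac{\pi}{8}}\,n^{-1/2}+\frac{c-1}{2n}+\frac{6(c-1)^2+1}{12}\sqrt{\frac{\pi}{8}}\,n^{-3/2}+\OO(n^{-2}),
\end{equation}
whose second term was predicted in \cite{ber} for $c=0,1,2$. Theorem~\ref{th:range} shows that, for $j=o(\sqrt n)$, the formula $(2j-1)\sqrt{\pi/(8n)}$ is valid below the threshold $c=\pi\sqrt{n/\ln(n/j^2)}$ and invalid above it. Theorem~\ref{th:crown} gives the failure probability for the crown as $(1+2\kappa(\alpha))\sqrt{\pi/(8n)}\,(1+o(1))$ for all $\alpha=o(\sqrt n)$, where $\kappa(\alpha)$ is an explicit series that does not depend on $c$.

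\paragraph{Method.} We start from the generating functions of \cite{ber}, which are sums over a height $h$. We do not continue the whole sum analytically. Instead we estimate each term on a circle of its own, which passes the singularity at a distance of order $h^{-2}$. There all the required bounds follow from positivity of coefficients (Lemma~\ref{lem:uniform}). The main step is to make the sum telescope, up to an error of arbitrarily high order, by solving a difference equation in a ring of formal series (Lemma~\ref{lem:sum}). Singularity analysis is then needed only for elementary expressions in the tree function.

\paragraph{Motivation.} A letter with a unique highest tree is the key configuration in Trahtman's solution of the Road Coloring Problem \cite{trahtman}. The crown theorem with $c=1$ enters Berlinkov's estimate of the probability that a random automaton is synchronizing \cite{ber16}. Our results measure how often these configurations fail, also when the required margin grows with $n$.

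\paragraph{Earlier methods.} The analysis of trees of bounded height by iteration goes back to R\'enyi and Szekeres \cite{rs} and Flajolet and Odlyzko \cite{fo82}; for unusually low trees see \cite{fgor}. The series $v$ of Section~\ref{sec:sum} is the classical iterative logarithm \cite{kcg}, here with a parameter. Bodini, Genitrini and Nurligareev \cite{bgn} use the related formal Fatou coordinate at the critical point to study the last level of a binary tree; see also \cite{kp} for the last level of a critical branching process. Appendix~\ref{app:crown} combines a factorization of the kind used in \cite{bgn} with the exponential tilting of \cite{ber}.

\paragraph{Organization.} Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:tree} develops the two tools and proves Theorem~\ref{th:main}. Section~\ref{sec:branches} deals with $c$-branches and the crown, and Section~\ref{sec:num} compares the formulas with published data. The appendices contain the proofs of three auxiliary statements.

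\section{Analytic Preliminaries}\label{sec:prelim}

The exponential generating function (EGF) of rooted labelled trees is the solution $t(z)$ of $t=ze^t$, and the EGF of mappings is $1/(1-t)$. We write
\[
\tau:=1-t,\qquad w:=ez-1,\qquad y:=\sqrt{-2w},\qquad \co{F}:=\frac{n!}{n^n}\,[z^n]F(z).
\]
Thus a class of mappings with EGF $F$ has probability $\co F$. We use two facts from \cite[Chapter~VI]{fs}, the second combined with Stirling's series.
\begin{itemize}
\item[(T1)] The function $\tau$ is analytic and non-zero in a $\Delta$-domain at $e^{-1}$. Near $e^{-1}$ it is a convergent series $\tau=y-y^2/3+\cdots$ with rational coefficients. Moreover, $|t(z)|<1$ for $|z|\le e^{-1}$, $z\ne e^{-1}$.
\item[(T2)] Let $F$ be analytic in a $\Delta$-domain at $e^{-1}$, with a convergent expansion at $e^{-1}$ in the functions $y^p$ ($p\ge p_0$ an integer) and $y^p\ln y$ ($p\ge0$ even). Then $\co F$ has a complete asymptotic expansion, obtained term by term. The contribution of $y^p$ or $y^p\ln y$ lies in $n^{-(p+1)/2}\,\QQ[[1/n]]$ for odd $p$, and in $\sqrt{2\pi}\,n^{-(p+1)/2}\,\QQ[[1/n]]$ for even $p$. The polynomials $y^0,y^2,y^4,\dots$ contribute nothing.
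\end{itemize}
In particular, up to errors $\OO(n^{-2})$,
\begin{equation}\label{eq:basic}
\begin{aligned}
&\co{-\ln\tau}=\sqrt{\frac\pi2}\,n^{-1/2}-\frac1{3n}+\frac1{12}\sqrt{\frac\pi2}\,n^{-3/2},\\
&\co{\tau}=-\frac1n,\qquad \co{\tau^2}=0,\qquad \co{-w\ln\tau}=\sqrt{\frac\pi2}\,n^{-3/2}.
\end{aligned}
\end{equation}
The letters $C$ and $\gamma$ denote positive constants that may change at each occurrence. They never depend on $n$, $z$, the heights, or the parameters $c,i,j,\alpha$, and neither do the constants implied by $\OO$ and $\asymp$, unless a parameter is said to be fixed.

\section{The Unique Highest Tree}\label{sec:tree}

\begin{theorem}\label{th:main}
There are computable numbers $a_m$, lying in $\QQ$ for even $m$ and in $\sqrt{2\pi}\,\QQ$ for odd $m$, such that for every fixed $N\ge1$ a random $g\in\Sigma_n$ has a unique highest tree with probability
\[
1-\sum_{m=1}^{N}a_m\,n^{-m/2}+\OO\bigl(n^{-(N+1)/2}\bigr).
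\]
The first three are $a_1=\sqrt{\pi/8}$, $a_2=-\frac12$ and $a_3=\frac7{12}\sqrt{\pi/8}$.
\end{theorem}

Let $\Phi(x):=ze^x$, $t_{-1}:=0$ and $t_h:=\Phi(t_{h-1})$, so that $t_h$ counts the trees of height at most $h$. Put $\eps_h:=1-t_h$ and $\Delta_h:=t_h-t_{h-1}$. With $\beta(x):=(e^x-1)/x$, the recurrence gives
\begin{equation}\label{eq:Drec}
\Delta_{h+1}=\Delta_h\,t_h\,\beta(\Delta_h)\qquad(h\ge0).
\end{equation}
The mappings of height $h$ have EGF $1/\eps_h-1/\eps_{h-1}$, and those among them with just one tree of height $h$ have EGF $\Delta_h/\eps_{h-1}^2$. Hence, as in \cite{ber}, ties are counted by
\begin{equation}\label{eq:ties}
M_{\mathrm{ties}}=\sum_{h\ge0}\frac{\Delta_h^2}{\eps_h\,\eps_{h-1}^2}.
\end{equation}
Since $z^{h+1}$ divides $\Delta_h$, this sum and the similar sums below converge coefficientwise.

\subsection{Uniform estimates on circles}

For $h\ge0$ define $\delta_h>0$ by $t_h(e^{\delta_h-1})=1$; the sequence $(\delta_h)$ decreases. Fix $\vartheta\in(0,1)$, on which the constants may depend. For $L\ge1$ let $\Gamma_L$ be the circle $|z|=R_L:=e^{\vartheta\delta_L-1}$. If $h\le L$ and $|z|\le R_L$, then $|t_h|<1$, and so $\re\eps_h>0$.

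\paragraph{Notation.} Let $\theta:=\arg z\in[-\pi,\pi]$ and $\rho_h:=\frac1{h+2}+|\theta|^{1/2}$. The symbol $\omega_h$ stands for a bound $C\exp(-\gamma h|\theta|^{1/2})$, again with changing constants. With this convention, for $h,k\ge0$ and fixed $p\in\mathbb Z$,
\[
\omega_h\,\omega_k\le\omega_{h+k},\qquad \omega_h\le\omega_{3h+3},\qquad \rho_h^{\,p}\,\omega_h\le(h+2)^{-p}\,\omega_h .
\]

\begin{lemma}[Uniform estimates]\label{lem:uniform}
We have $\eps_h(e^{-1})\sim2/h$ and $\delta_h\sim\pi^2/(2h^2)$. For $e^{-1}\le|z|\le R_L$ and $-1\le k\le h\le L$ the following hold.
\begin{enumerate}
\item $\re\eps_h\asymp|\eps_h|\asymp\rho_h$, and $|w|\le C_0|\eps_h|^2$ for a constant $C_0\ge1$.
\item $|t_{k+1}\cdots t_h|\le\bigl(\frac{k+2}{h+2}\bigr)^2\omega_{h-k}$. If $h\ge0$, then $|t_h|\ge e^{-2}$ and $|\Delta_h|\le(h+2)^{-2}\omega_h$.
\item If $z>0$ and $h\ge0$, then $\Delta_h\asymp t_0\cdots t_h\asymp(h+2)^{-2}$.
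\end{enumerate}
\end{lemma}

Appendix~\ref{app:uniform} contains the proof. To pass from circles to coefficients, put $\Omega_L:=\sqrt n\,L^{-2}e^{-\vartheta n\delta_L}$.

\begin{lemma}[Coefficient bound]\label{lem:coef}
If $F$ is analytic for $|z|\le R_L$ and $|F|\le B\,\omega_L$ on $\Gamma_L$, then $|\co F|\le CB\,\Omega_L$. For every fixed $p\ge0$,
\[
\Omega_L\le CL^p\,n^{-(p+1)/2},\qquad \sum_{L\ge1}L^{-p}\,\Omega_L\le Cn^{-p/2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Cauchy's formula, since $\int\omega_L\,d\theta\le CL^{-2}$ and $n!/n^n\le C\sqrt n\,e^{-n}$. With $x=n/L^2$ we have $\Omega_L\le n^{-1/2}xe^{-\gamma x}\le Cn^{-1/2}x^{-p/2}$. For the sum, use this bound when $L\le\sqrt n$, and $\Omega_L\le\sqrt n\,L^{-2}$ otherwise.
\end{proof}

\subsection{A summation formula}\label{sec:sum}

We introduce a variable $u$, which will stand for $\eps_h$, and put
\[
\delta:=\ln(1+w),\qquad \varphi(u):=\delta-\ln(1-u),\qquad D(u):=\varphi(u)-u=\delta+\frac{u^2}2+\frac{u^3}3+\cdots .
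\]
In the setting of Lemma~\ref{lem:uniform}, suppose that $|\eps_h|$ is below a small constant. Then $w$ is small too, and $e^{\eps_{h-1}}=(1+w)/(1-\eps_h)$ with $|\operatorname{Im}\eps_{h-1}|<1$. Hence
\begin{equation}\label{eq:back}
\eps_{h-1}=\varphi(\eps_h),\qquad \Delta_h=D(\eps_h).
\end{equation}

\paragraph{Formal series.} A \emph{monomial} is a product $u^pw^a$ with integers $p$ and $a\ge0$; its \emph{weight} is $p+2a$. Let $\RR$ be the ring of formal rational combinations of monomials having finitely many terms below any given weight. Equivalently, $\RR=\QQ[\xi]((u))$ with $\xi:=w/u^2$. Let $\RR^+:=\RR\oplus\QQ[[w]]\ln u$, where $\ln u$ has weight $0$. Primes and $\partial$ denote differentiation in $u$ at fixed $w$. Every element of $\RR$ has a primitive in $\RR^+$, unique modulo $\QQ[[w]]$. In explicit computations we use $\delta=w-w^2/2+\cdots$ in place of $w$ and give it weight $2$.

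Composition with $\varphi$ is the operator $T:=\sum_{l\ge0}D^l\partial^l/l!$. As $T-1$ raises weights, $\ln T$ is a well-defined series in $\partial$. It is a derivation because $T$ is multiplicative. Hence $T=e^{v\partial}$, where
\begin{equation}\label{eq:v}
v=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}(T-1)^lu=D\Bigl(1-\frac{D'}2+\frac{D'^2}3+\frac{DD''}{12}+\cdots\Bigr).
\end{equation}
The bracket is a unit of $\QQ[[u,w]]$, and its omitted terms have weight at least $3$.

If $G$ is a monomial or $w^a\ln u$, let $\Lambda(G)$ be the asymptotic series of $\co{G(\tau,w)}$ provided by (T1) and (T2). For $G$ of weight $m$ it contains only $n^{-(m+1)/2}$ and smaller powers, so $\Lambda$ extends termwise to $\RR^+$. The equation $t=ze^t$ says that $D(\tau)=0$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(1/u)=1,\qquad \Lambda\bigl(\QQ[[w]]\bigr)=0,\qquad \Lambda(D\RR)=0 .
\end{equation}
For $X\in\RR$ define the formal series
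\begin{equation}\label{eq:I}
\II(X):=-\Lambda\Bigl(\int X\,\frac Dv\,du\Bigr).
\end{equation}
A term of weight $m$ in $X$ affects only $n^{-(m+2)/2}$ and smaller powers.

\begin{lemma}[Summation formula]\label{lem:sum}
\begin{enumerate}
\item For $X\in\RR$ the equation $(T-1)G=DX$ has a solution $G\in\RR^+$, and every solution satisfies $-\Lambda(G)=\II(X)$.
\item If $X$ is a fixed monomial, then $\II(X)$ is the asymptotic expansion of $\sum_{h\ge0}\co{\Delta_h\,X(\eps_h,w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G_0$ be the primitive in \eqref{eq:I}, and put $G:=\frac{v\partial}{e^{v\partial}-1}\,G_0=G_0-\frac12v\partial G_0+\cdots$. Then $(T-1)G=v\partial G_0=DX$ and $G-G_0\in D\RR$. For any $F$ we have $(T-1)F=D(F'+\frac12DF''+\cdots)$, which vanishes only if $F'=0$, as one sees from the terms of lowest weight. So two solutions differ by an element of $\QQ[[w]]$, and \eqref{eq:Lambda} gives the claim.

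(2) Fix $N\ge1$, and let $\tilde G$ be the finite sum of the terms of $G$ of weight less than $N$. Put
\[
F_h:=\Delta_hX(\eps_h,w)-\tilde G(\eps_{h-1},w)+\tilde G(\eps_h,w)
=\Delta_h\Bigl(X(\eps_h,w)-\int_0^1\tilde G'(\eps_h+s\Delta_h,w)\,ds\Bigr).
\]
This function is analytic for $|z|\le R_{h+1}$, because the segment from $\eps_h$ to $\eps_{h-1}$ lies in the right half-plane. For small $\eta>0$, the function $X-\int_0^1\tilde G'(u+sD,w)\,ds$ is analytic in $(u,\xi)$ for $0<|u|\le\eta$ and $|\xi|\le C_0$, with at most a pole at $u=0$. Its Laurent series is $(T-1)(G-\tilde G)/D$, which has weight at least $N-1$. So the function is $\OO(|u|^{N-1})$.

By \eqref{eq:back} and Lemma~\ref{lem:uniform}, on $\Gamma_{h+1}$ we obtain
\[
|F_h|\le C|\Delta_h|\,\rho_h^{N-1}\le(h+2)^{-N-1}\omega_h
\]
whenever $|\eps_h|\le\eta$. If $|\eps_h|>\eta$, the segment stays away from $0$, so $F_h/\Delta_h$ is bounded and the same estimate holds. Lemma~\ref{lem:coef} gives $\sum_h|\co{F_h}|=\OO(n^{-(N+1)/2})$. Since $\eps_{-1}=1$ and $\eps_h\to\tau$ coefficientwise, telescoping yields
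\[
\sum_{h\ge0}\co{\Delta_hX(\eps_h,w)}=\co{\tilde G(1,w)}-\co{\tilde G(\tau,w)}+\OO(n^{-(N+1)/2}).
\]
Here $\tilde G(1,w)$ is a polynomial in $z$, and $\Lambda(\tilde G)$ agrees with $\Lambda(G)$ through the power $n^{-N/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $X:=D/\bigl(u(u+D)^2\bigr)\in\RR$, and let $\tilde X$ be the sum of its terms of weight less than $N-1$. On $\Gamma_{h+1}$ the $h$-th term of \eqref{eq:ties} differs from $\Delta_h\tilde X(\eps_h,w)$ by at most $C|\Delta_h|\rho_h^{N-1}$. For small $|\eps_h|$ this follows from \eqref{eq:back} and Taylor's formula in $(u,\xi)$; otherwise both quantities are $\OO(|\Delta_h|)$. By Lemma~\ref{lem:coef} the differences contribute $\OO(n^{-(N+1)/2})$ in total. Lemma~\ref{lem:sum} now shows that $\II(X)$ is the asymptotic expansion of $\co{M_{\mathrm{ties}}}$. As $X$ starts in weight $-1$, it has the stated form by (T2).

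To find the first coefficients, note that $D/v=1+\frac u2+\frac{3u^2}8-\frac\delta{12}+\cdots$ by \eqref{eq:v}. Grouping by weight,
\[
X\frac Dv=\Bigl(\frac1{2u}+\frac\delta{u^3}\Bigr)+\Bigl(\frac1{12}-\frac{3\delta}{2u^2}-\frac{2\delta^2}{u^4}\Bigr)+\Bigl(\frac u{16}+\frac\delta{4u}+\frac{41\delta^2}{12u^3}+\frac{3\delta^3}{u^5}\Bigr)+\cdots .
\]
We integrate, change sign, and substitute $u=\tau$ and $\delta=-\tau^2/2-\tau^3/3-\cdots$. Apart from a constant, a multiple of $\tau^2$ and terms $\OO(\tau^3)$, the result is $-\frac12\ln\tau+\frac13\tau-\frac14w\ln\tau$. Then \eqref{eq:basic} gives $a_1=\frac12\sqrt{\pi/2}$, $a_2=-\frac16-\frac13$ and $a_3=(\frac1{24}+\frac14)\sqrt{\pi/2}$. \qed

\section{$c$-Branches and Crowns with Growing Parameters}\label{sec:branches}

\subsection{Gaps and their generating functions}

We keep the terminology of \cite{ber}.

\begin{definition}
Let $x$ be a vertex at distance $c$ from the cycles. The subtree formed by $x$ and its descendants is a \emph{$c$-branch}, and its height is measured from $x$. If $g$ has at least two $c$-branches, $\gap_c(g)$ is the difference between their two largest heights, counted with multiplicity. We put $\gap_c(g)=\infty$ if there is just one $c$-branch, and $\gap_c(g)=0$ if there is none, that is, if $\hgt(g)<c$.
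\end{definition}

For $k\ge-1$ put $\psi_c(k):=t_{k+1}\cdots t_{k+c}/\eps_{k+c}^2$. We use the following decomposition from \cite[Section~4.1]{ber}. The mappings whose $c$-branches all have height at most $k$ have EGF $1/\eps_{k+c}$. If a class of trees of height greater than $k$ has EGF $Y$, then the mappings with one $c$-branch in this class and all others of height at most $k$ have EGF $Y\psi_c(k)$. Indeed, these are the coefficients of $a^0$ and $a^1$ in $1/(1-\Phi^{c}(t_k+aY))$. Here and below, powers of a map denote its iterates.

Let $U_j$ be the EGF of the mappings with $\hgt(g)\ge c$ and $\gap_c(g)\ge j$. The decomposition gives
\begin{equation}\label{eq:U}
U_0=\sum_{k\ge0}\frac{\Delta_{k+c}}{\eps_{k+c}\,\eps_{k+c-1}},\qquad
U_j=t_{j-1}\,\psi_c(-1)+\sum_{k\ge0}\Delta_{k+j}\,\psi_c(k)\quad(j\ge1).
\end{equation}
By Lemma~\ref{lem:uniform}, on every circle $\Gamma_L$ with $L\ge k+c$,
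\begin{equation}\label{eq:psi}
|\psi_c(k)|\le(k+2)^2\,\omega_c .
\end{equation}
The mappings without $c$-branches are handled by the next statement, proved in Appendix~\ref{app:low}.

\begin{proposition}\label{prop:low}
For $n\ge1$ and $h\ge0$ we have $\PP(\hgt(g)=h)\le C\,\Omega_{h+1}$. For $n,h\ge1$,
\[
\gamma\,\frac{\sqrt n}{h}\,e^{-n\delta_h}\le\PP(\hgt(g)\le h)\le Ce^{-\vartheta^2n\delta_{h+1}} .
\]
\end{proposition}

\subsection{Uniform expansion of the gap}

Define a series $K_{c,j}\in\QQ[[u,w]]$ and numbers $a_m(c,j)$ by
\begin{equation}\label{eq:K}
\begin{aligned}
&K_{c,j}:=\int_{j-1}^{j}\exp\Bigl(-\int_{c-\sigma}^{c}e^{sv\partial}v'\,ds\Bigr)\,d\sigma,\\
&\sum_{m\ge1}a_m(c,j)\,n^{-m/2}:=\Lambda\Bigl(\int\frac{K_{c,j}-1}{u^2}\,du\Bigr).
\end{aligned}
\end{equation}
The part of weight $m$ of $e^{sv\partial}v'$ has degree less than $m$ in $s$. Hence the part of weight $m$ of $K_{c,j}$, and with it $a_m(c,j)$, is a polynomial in $c$ and $j$ of degree at most $m$. Put $b_m(c,0):=a_m(c,1)$, and $b_m(c,i):=a_m(c,i+1)-a_m(c,i)$ for $i\ge1$.

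\begin{theorem}\label{th:gap}
Fix $N\ge1$. Uniformly for all $n\ge1$, $c\ge0$ and $i\ge0$, with $J:=c+i+1$,
\begin{equation}\label{eq:local}
\PP\bigl(\gap_c(g)=i,\ \hgt(g)\ge c\bigr)=\sum_{m=1}^{N}\frac{b_m(c,i)}{n^{m/2}}+\OO\Bigl(\frac{J^N}{n^{(N+1)/2}}\ln\Bigl(2+\frac c{i+1}\Bigr)\Bigr),
\end{equation}
and $b_m(c,i)=\OO(J^{m-1})$ for each fixed $m$. Consequently, uniformly also in $j\ge1$,
\begin{equation}\label{eq:cumul}
\PP\bigl(\gap_c(g)<j\bigr)=\PP\bigl(\hgt(g)<c\bigr)+\sum_{m=1}^{N}\frac{a_m(c,j)}{n^{m/2}}+\OO\Bigl(\frac{j\,(c+j)^N}{n^{(N+1)/2}}\ln\Bigl(2+\frac cj\Bigr)\Bigr).
\end{equation}
The first coefficients are
\begin{align*}
a_1(c,j)&=(2j-1)\sqrt{\frac\pi8},\qquad a_2(c,j)=c\Bigl(j-\frac12\Bigr)-j^2+\frac{2j}3-\frac16,\\
a_3(c,j)&=\sqrt{\frac\pi2}\int_{j-1}^{j}\Bigl(\frac23\,\sigma^3+\frac{1-3c}2\,\sigma^2+\frac{6c^2-1}{12}\,\sigma\Bigr)\,d\sigma .
\end{align*}
\end{theorem}

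For fixed $c$ the term $\PP(\hgt(g)<c)$ is exponentially small by Proposition~\ref{prop:low}, so the case $j=1$ gives \eqref{eq:tie}.

\begin{proof}
The event in \eqref{eq:local} has EGF $U_i-U_{i+1}=\sum_{k\ge-1}Q_k$. Here $Q_{-1}:=-\Delta_i\psi_c(-1)$, and for $k\ge0$ the term $Q_k$ is the difference of the $k$-th summands in \eqref{eq:U}. We write $h=k+c$.

\emph{Step 1: a bound for every term.} We claim that on $\Gamma_L$ with $L\ge\max(1,k+J)$,
\begin{equation}\label{eq:Q}
|Q_k|\le\frac{\omega_{k+J}}{k+i+2}.
\end{equation}
For $k=-1$ this follows from \eqref{eq:psi} and Lemma~\ref{lem:uniform}(2). By \eqref{eq:Drec} we have $\Delta_{l+1}=\Delta_l(1+\OO(\rho_l))$, so that $|\Delta_l-\Delta_{l+1}|\le(l+2)^{-3}\omega_l$. With $l=k+i$ and \eqref{eq:psi}, this settles the case $i\ge1$. For $i=0$, iterating \eqref{eq:Drec} gives
\[
\Delta_{k+1}\,t_{k+1}\cdots t_h=\Delta_{h+1}\prod_{l=k+1}^{h}\beta(\Delta_l)^{-1}=\Delta_h\bigl(1+\OO(\rho_k)\bigr).
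\]
Also $\eps_h/\eps_{h-1}=1+\OO(\rho_h)$. Thus $|Q_k|\le C\rho_k|\Delta_h|\,|\eps_h|^{-2}\le\omega_h/(k+2)$.

\emph{Step 2: the terms as functions of $\eps_h$.} Put
\[
A_0:=\frac u{\varphi(u)},\qquad A_j:=\frac{\varphi^{c-j+1}-\varphi^{c-j}}{D\cdot(\varphi^c)'}\quad(j\ge1),\qquad W:=\frac{A_i-A_{i+1}}{u^2}.
\]
Consider the polydisc $|\xi|\le C_0$, $|u|\le\eta/J$, where $w=\xi u^2$ and $\eta$ is a small constant. If $|x|\le2|u|$, then $|\varphi^{\pm1}(x)-x|\le C|u|^2$. By induction, the iterates $u_l:=\varphi^l(u)$ with $|l|\le J$ are analytic on the polydisc and satisfy $|u_l-u|\le C|l|\,|u|^2\le|u|/2$.

Let $\lambda(u):=(1-u)\beta(D(u))$. Then $D(u_{l-1})=\lambda(u_l)D(u_l)$, as in \eqref{eq:Drec}, and $1/(\varphi^c)'=\prod_{l=0}^{c-1}(1-u_l)$. It follows that
\[
A_1=\lambda(u)\prod_{l=0}^{c-1}\beta(D(u_l))^{-1},\qquad A_{j+1}=\lambda(u_{c-j})\,A_j\quad(j\ge1).
\]
Since $J|u|\le\eta$, each of $A_0$, $A_1$ and $A_{j+1}/A_j$ ($1\le j\le i$) is $1+\OO(|u|)$, and $A_i$ is bounded. So $uW$ is analytic on the polydisc and bounded independently of $c$ and $i$.

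Write $uW=\sum_{m\ge0}P_m(\xi)u^m$. For $j\ge1$ we have $A_j\in\QQ[[u,w]]$, and $A_0$ does not depend on $c$ or $i$. Hence $P_m$ is a polynomial whose degree is bounded in terms of $m$ alone. By Cauchy's estimates its coefficients are $\OO(J^m)$ for fixed $m$, and $\tilde W:=\sum_{m<N}P_m(\xi)u^{m-1}$ satisfies
\begin{equation}\label{eq:W}
\begin{aligned}
|W-\tilde W|&\le CJ^N|u|^{N-1}&&\text{if } |u|\le\eta/(2J),\\
|\tilde W|&\le CJ^N|u|^{N-1}&&\text{if } |u|\ge\gamma/J .
\end{aligned}
\end{equation}
Here $|\xi|\le C_0$, and the second line holds for any fixed $\gamma>0$.

\emph{Step 3: summation.} Let $h\ge2J$ and $z\in\Gamma_{2h}$. We claim that
\begin{equation}\label{eq:compare}
\bigl|Q_{h-c}-\Delta_h\tilde W(\eps_h,w)\bigr|\le J^N(h+2)^{-N-1}\omega_h .
\end{equation}
If $|\eps_h|\le\eta/(2J)$, then \eqref{eq:back} gives $\varphi^l(\eps_h)=\eps_{h-l}$ for $|l|\le J$. Thus $Q_{h-c}=\Delta_hW(\eps_h,w)$, and the first line of \eqref{eq:W} applies. Otherwise $J\rho_h\ge\gamma$, and we bound the two terms separately. As $k\ge h/2$, \eqref{eq:Q} gives $|Q_{h-c}|\le(J\rho_h)^N\omega_h/h$. The other term is covered by the second line of \eqref{eq:W}.

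Now let $0\le h<2J$. Then $|\eps_h|\ge\gamma/J$ on $\Gamma_{h+1}$, so $\Delta_h\tilde W(\eps_h,w)$ is itself bounded there by the right side of \eqref{eq:compare}. On $\Gamma_{3J}$, \eqref{eq:Q} gives
\[
\sum_{-1\le k<2J-c}|Q_k|\le\ln\Bigl(2+\frac c{i+1}\Bigr)\,\omega_{3J}.
\]
Applying Lemma~\ref{lem:coef} to these three estimates, we obtain
\[
\co{U_i-U_{i+1}}=\sum_{h\ge0}\co{\Delta_h\tilde W(\eps_h,w)}+\OO\Bigl(\frac{J^N}{n^{(N+1)/2}}\ln\Bigl(2+\frac c{i+1}\Bigr)\Bigr).
\]
The monomials of $\tilde W$ come from a finite set depending only on $N$, and their coefficients are $\OO(J^{N-1})$. By Lemma~\ref{lem:sum}(2) we may replace the last sum, within the same error, by the first $N$ terms of $\II(W)$. The coefficient of $n^{-m/2}$ in $\II(W)$ involves only $P_0,\dots,P_{m-1}$, so it is $\OO(J^{m-1})$.

\emph{Step 4: identification of $\II(W)$.} Since $DA_0/u^2=(T-1)(-1/u)$, Lemma~\ref{lem:sum}(1) gives $\II(A_0/u^2)=1$. The formal iterates $\varphi^s:=e^{sv\partial}u$ satisfy $\frac d{ds}\varphi^s=v\cdot(\varphi^s)'=v\circ\varphi^s$. Therefore $\frac d{ds}\ln(\varphi^s)'=v'\circ\varphi^s=e^{sv\partial}v'$, and for $j\ge1$
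\[
A_j\frac Dv=\int_{j-1}^{j}\frac{(\varphi^{c-\sigma})'}{(\varphi^c)'}\,d\sigma=K_{c,j},\qquad \II(A_j/u^2)=1-\sum_{m\ge1}a_m(c,j)\,n^{-m/2}.
\]
This proves \eqref{eq:local}. Summing over $i<j$ gives \eqref{eq:cumul}, because $\sum_{i<j}\ln(2+\frac c{i+1})\le j\ln(2+\frac cj)+j$.

\emph{Step 5: the first coefficients.} Put $q:=\delta+u^2/2$. From \eqref{eq:v},
\begin{align*}
v&=q+\Bigl(\frac{u^3}{12}-\frac{u\delta}2\Bigr)+\Bigl(\frac{u^4}{48}-\frac{u^2\delta}{12}+\frac{\delta^2}{12}\Bigr)+\cdots,\\
e^{sv\partial}v'&=u+\Bigl(\frac{u^2}4-\frac\delta2+sq\Bigr)+\Bigl(\frac{u^3}{12}-\frac{u\delta}6+\frac{su^3}3+\frac{s^2uq}2\Bigr)+\cdots .
\end{align*}
Through weight $3$, the exponential in \eqref{eq:K} is thus $1-\sigma u+k_1\delta+k_2u^2-k_3u\delta+k_4u^3$, with
\[
k_1=\frac{\sigma(\sigma+1-2c)}2,\qquad k_2=\frac{\sigma(3\sigma-1-2c)}4,\qquad k_3=\frac23\sigma^3+\frac{1-3c}2\sigma^2+\frac{3c^2-1}6\sigma ;
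\]
the value of $k_4$ is not needed. The corresponding primitive is $-\sigma\ln u-k_1\delta/u+k_2u-k_3\delta\ln u+\frac12k_4u^2$. By \eqref{eq:basic} and $\delta/\tau=-\tau/2-\tau^2/3-\cdots$, its image under $\Lambda$ is
\[
\sigma\sqrt{\frac\pi2}\,n^{-1/2}+\Bigl(c\sigma-\sigma^2-\frac\sigma3\Bigr)n^{-1}+\Bigl(k_3+\frac\sigma{12}\Bigr)\sqrt{\frac\pi2}\,n^{-3/2}+\cdots .
\]
Integration over $j-1\le\sigma\le j$ gives $a_1$, $a_2$ and $a_3$.
\end{proof}

\subsection{Range of the first-order formula}

\begin{theorem}\label{th:range}
Let $c=c(n)\ge0$ and $j=j(n)\ge1$ with $j=o(\sqrt n)$, and put $c^*:=\pi\sqrt{n/\ln(n/j^2)}$. Then, as $n\to\infty$,
\[
\frac{\PP(\gap_c(g)<j)}{(2j-1)\sqrt{\pi/(8n)}}\longrightarrow
\begin{cases}1&\text{if }\limsup c/c^*<1,\\ \infty&\text{if }\liminf c/c^*>1.\end{cases}
\]
\end{theorem}

\begin{proof}
Put $\ell:=\ln(n/j^2)$. Then $\ell\to\infty$, $c^*\to\infty$ and $j/\sqrt n=e^{-\ell/2}$. Let $h=\lfloor xc^*\rfloor$ with $x>0$ fixed. By Lemma~\ref{lem:uniform}, $n\delta_h\sim n\delta_{h+1}\sim\ell/(2x^2)$. Since $h=o(\sqrt n)$ and $\vartheta<1$ is arbitrary, Proposition~\ref{prop:low} gives
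\[
\PP(\hgt(g)\le h)=\exp\bigl(-(1+o(1))\,\ell/(2x^2)\bigr).
\]
By monotonicity in $c$, the quantity $e^{\ell/2}\,\PP(\hgt(g)<c)$ tends to $0$ in the first case and to $\infty$ in the second. This proves the second case, as $\hgt(g)<c$ implies $\gap_c(g)=0$.

In the first case, $(c+j)/\sqrt n=\OO(\ell^{-1/2})$ and $\ln(2+c/j)=\OO(\ell)$. Apply \eqref{eq:cumul} with $N=3$. Since $a_m(c,j)=\sum_{i<j}b_m(c,i)=\OO(j(c+j)^{m-1})$, the terms with $m=2,3$ and the error term are all $\OO(\ell^{-1/2}j/\sqrt n)$.
\end{proof}

\begin{remark}
The hypothesis on $j$ cannot be relaxed to $j\le x\sqrt n$ for any $x>0$. For $c=0$ and $j\sim x\sqrt n$, \eqref{eq:cumul} gives the probability $\sqrt{\pi/2}\,x-x^2+\OO(x^3)+o(1)$, so the first-order formula fails for every sufficiently small fixed $x$.
\end{remark}

\subsection{The crown constant}

\begin{definition}
Suppose that $\gap_c(g)\ge1$. Let $h_2$ be the second largest height of a $c$-branch, or $-1$ if there is only one. The \emph{crown} $H$ is the forest of those vertices of the highest $c$-branch whose distance from its root exceeds $h_2$, and $r$ is the number of trees in $H$. If $\gap_c(g)=0$, then $H$ is empty and $r=0$.
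\end{definition}

Let $f(x):=e^{x-1}$, and for $\alpha\ge1$ put
\begin{equation}\label{eq:kappa}
\mu(x)=\sum_{r\ge1}\mu_rx^r:=\lim_{k\to\infty}\frac{f^k(x)-f^k(0)}{f^{k+1}(0)-f^k(0)},\qquad
\kappa(\alpha):=\sum_{r\ge1}\mu_r\sum_{r\le\nu\le\alpha r}\frac r\nu\,\frac{\nu^{\nu-r}e^{-\nu}}{(\nu-r)!}.
\end{equation}
The sequence $(\mu_r)$ is the classical stationary measure of the Galton--Watson process with Poisson$(1)$ offspring \cite[Chapter~II]{an}. The inner sum is the probability that $r$ individuals of this process have total progeny at most $\alpha r$.

\begin{theorem}\label{th:crown}
Uniformly for all $n\ge1$, $c\ge0$ and real $\alpha\ge1$,
\[
\PP\bigl(0<|H|\le\alpha r\bigr)=\kappa(\alpha)\sqrt{\frac\pi{2n}}+\OO\Bigl(\frac{\alpha\,(\alpha+c\ln(c+2))}{n}\Bigr).
\]
If $\alpha+c\ln(c+2)=o(\sqrt n)$, then the event $|H|>\alpha r>0$ fails with probability asymptotic to $(1+2\kappa(\alpha))\sqrt{\pi/(8n)}$. If also $\alpha\to\infty$, this is asymptotic to $\alpha\sqrt{2\pi/n}$.
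\end{theorem}

Consider the trees of height greater than $k$ in which the number of vertices on levels greater than $k$ is at most $\alpha$ times the number on level $k+1$. Let $Y_k^\alpha$ be their EGF. Appendix~\ref{app:crown} proves that it is nearly proportional to $\Delta_{k+1}$, in the following sense.

\begin{proposition}\label{prop:crown}
The limit in \eqref{eq:kappa} exists for $0\le x<1$. We have $\kappa(\alpha)\asymp\alpha$ for $\alpha\ge1$, and $\kappa(\alpha)\sim2\alpha$ as $\alpha\to\infty$. There is a constant $C_1\ge1$ such that, for $k\ge k_0:=\lceil C_1\alpha\rceil$ and $L\ge2k$, the series $Y_k^\alpha$ is analytic for $|z|\le R_L$ and
\[
\bigl|Y_k^\alpha-\kappa(\alpha)\Delta_{k+1}\bigr|\le\alpha^2k^{-3}\,\omega_k\qquad(z\in\Gamma_L).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:crown}]
Put $\Psi_k:=\psi_c(k)-\psi_c(k-1)$ for $k\ge0$. The mappings with $0<|H|\le\alpha r$ and $h_2=k$ have EGF $Y_k^\alpha\Psi_k$. Those with $\gap_c(g)=1$ and $h_2=k$ have EGF $\Delta_{k+1}\Psi_k$. On $\Gamma_L$ with $L\ge k+c$, Lemma~\ref{lem:uniform} and \eqref{eq:psi} give
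\begin{equation}\label{eq:Psi}
\frac{\psi_c(k)}{\psi_c(k-1)}=\frac{t_{k+c}}{t_k}\Bigl(1+\frac{\Delta_{k+c}}{\eps_{k+c}}\Bigr)^2=1+\OO(\rho_k),\qquad |\Psi_k|\le(k+2)^2\rho_k\,\omega_c .
\end{equation}
We use twice the following consequence of Lemma~\ref{lem:coef}. If $F_k$ is analytic for $|z|\le R_{2(k+c)}$ and $|F_k|\le\alpha^2k^{-2}\omega_{k+c}$ on $\Gamma_{2(k+c)}$ for all $k\ge k_0$, then
\begin{equation}\label{eq:twice}
\sum_{k\ge k_0}|\co{F_k}|\le C\alpha^2\Bigl(\sum_{k_0\le k<c}\frac{c}{k^2n}+\sum_{L\ge1}\frac{\Omega_L}{L^2}\Bigr)\le\frac{C\alpha(\alpha+c)}n .
\end{equation}

First let $\gap_c(g)\ge1$ and $h_2<k_0$. Then either $c\le\hgt(g)<c+k_0$, or $g$ is counted by $\sum_{k\ge k_0}\Delta_k\psi_c(k_0-1)$. Both events have probability $\OO(\alpha(\alpha+c)/n)$: the first by Proposition~\ref{prop:low} and $\Omega_L\le CL/n$, the second by \eqref{eq:psi} and \eqref{eq:twice}.

For $h_2\ge k_0$ we apply \eqref{eq:twice} to $F_k=(Y_k^\alpha-\kappa(\alpha)\Delta_{k+1})\Psi_k$, using Proposition~\ref{prop:crown} and \eqref{eq:Psi}. Altogether,
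\[
\PP(0<|H|\le\alpha r)=\kappa(\alpha)\Bigl(\PP(\gap_c(g)=1)-\sum_{0\le k<k_0}\co{\Delta_{k+1}\Psi_k}\Bigr)+\OO\Bigl(\frac{\alpha(\alpha+c)}n\Bigr).
\]
On $\Gamma_{k+c+1}$ we have $|\Delta_{k+1}\Psi_k|\le\omega_{k+c}/(k+1)$. So the finite sum is at most
\[
\frac Cn\sum_{0\le k<k_0}\frac{k+c+1}{k+1}\le\frac Cn\bigl(\alpha+c\ln(c+2)\bigr).
\]
By \eqref{eq:local} with $N=1$, $\PP(\gap_c(g)=1)=\sqrt{\pi/(2n)}+\OO((c+2)\ln(c+2)/n)$. Since $\kappa(\alpha)\asymp\alpha$, this proves the first claim.

The hypothesis of the second claim implies $c=o(\sqrt{n/\ln n})$. Thus $\PP(r=0)\sim\sqrt{\pi/(8n)}$ by Theorem~\ref{th:range}, and we add the two probabilities. The last claim follows from $\kappa(\alpha)\sim2\alpha$.
\end{proof}

\section{Numerical Comparison}\label{sec:num}

Table~\ref{tab} compares the three-term approximation from Theorem~\ref{th:gap} with the exact values reported in \cite[Tables~1 and~2]{ber}. At $n=10{,}000$ they agree in every digit shown.

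\begin{table}[htbp]
\centering
\caption{Exact values of $\sqrt n\;\PP(\gap_c<j)$, and the approximation $a_1+a_2n^{-1/2}+a_3n^{-1}$.}\label{tab}
\begin{tabular}{ccccccc}
\hline
&\multicolumn{2}{c}{$n=100$}&\multicolumn{2}{c}{$n=1{,}000$}&\multicolumn{2}{c}{$n=10{,}000$}\\
$(c,j)$&exact&approx.&exact&approx.&exact&approx.\\ \hline
$(0,1)$&0.58004&0.58031&0.61120&0.61121&0.62169&0.62169\\
$(1,1)$&0.62718&0.62718&0.62671&0.62671&0.62666&0.62666\\
$(2,1)$&0.68075&0.68031&0.64285&0.64283&0.63169&0.63169\\
$(0,2)$&1.6349&1.6410&1.7946&1.7948&1.8521&1.8521\\
$(2,3)$&2.9145&2.9140&3.0645&3.0645&3.1116&3.1116\\ \hline
\end{tabular}
\end{table}

A rough evaluation of \eqref{eq:kappa}, without error control, gives $\kappa(3/2)\approx1.56$ and $\kappa(2)\approx2.6$. The corresponding constants $(1+2\kappa)\sqrt{\pi/8}$ are about $2.58$ and $3.9$. The simulations in \cite[Table~3]{ber} give $2.537\pm0.049$ and $3.775\pm0.059$ at $n=10{,}000$, which is compatible with a correction of order $n^{-1/2}$. No proof depends on these numbers.

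\section{Conclusion}
The probability of a unique highest tree, and that of each value of the gap between the two highest $c$-branches, can be expanded to any order by \eqref{eq:K}. The uniformity of the expansion locates the point at which the first-order formula breaks down, and the same estimates give the constant for the crown.

We have not described the window $c\sim c^*$ in Theorem~\ref{th:range}, and we do not claim that the range of $c$ in Theorem~\ref{th:crown} is optimal. It would also be interesting to know how fast the coefficients $a_m$ grow, and how small the error becomes when the expansion is truncated optimally.

\appendix

\section{Proof of Lemma~\ref{lem:uniform}}\label{app:uniform}

\paragraph{Step 1: the positive axis.} Put $x_h:=\eps_h(e^{-1})$. From $x_{h+1}=1-e^{-x_h}$ we get $x_h\downarrow0$ and $1/x_{h+1}-1/x_h\to\frac12$, so $x_h\sim2/h$.

Let $z=e^{\delta-1}$ with $0\le\delta\le\delta_L$, and let $0\le l\le L$. Then $0\le\eps_l\le x_l\le1-e^{-1}$, and
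\begin{equation}\label{eq:real}
\Delta_l=\delta-\eps_l-\ln(1-\eps_l)=\bigl(\delta+\tfrac12\eps_l^2\bigr)\bigl(1+\OO(x_l)\bigr),
\end{equation}
where the last factor is at least $1$. For $\eps_l\le u\le\eps_{l-1}$ we have $0\le\frac12(u^2-\eps_l^2)\le x_{l-1}\Delta_l$. Hence the integral of $1/(\delta+u^2/2)$ over this interval is $1+\OO(x_{l-1})$. Taking $\delta=\delta_L$, so that $\eps_L=0$, and summing over $l$ gives
\[
\int_0^1\frac{du}{\delta_L+u^2/2}=L+\OO(\ln(L+2)).
\]
This forces $\delta_L\to0$. The integral is then asymptotic to $\pi/\sqrt{2\delta_L}$, so $\delta_L\sim\pi^2/(2L^2)$.

For $h\le L$ the function $\delta\mapsto\eps_h(e^{\delta-1})$ is concave, and it is non-negative at $\delta_L$. So for $e^{-1}\le R\le R_L$,
\begin{equation}\label{eq:concave}
(1-\vartheta)x_h\le\eps_h(R)\le x_h .
\end{equation}
By \eqref{eq:real}, it follows that $\Delta_h(R)\asymp(h+2)^{-2}$ for $0\le h\le L$.

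\paragraph{Step 2: the size of $\eps_h$.} Let $R:=|z|$ and $z_0:=z/(eR)$. By (T1), and because $\arg y(z_0)\to\mp\pi/4$ as $\theta\to0^\pm$, we have $\re\tau(z_0)\asymp|\tau(z_0)|\asymp|\theta|^{1/2}$. The series $t-t_h$ has non-negative coefficients, so $|t(z_0)-t_h(z_0)|\le x_h$. The quantity
\[
\chi_h:=t_h(R)-\re t_h(z)=\sum_{\nu}\bigl([z^\nu]t_h\bigr)R^\nu(1-\cos\nu\theta)
\]
is non-negative and increases with $R$. Comparing with $R=e^{-1}$ gives
\begin{equation}\label{eq:chi}
\chi_h\ge\max\bigl(0,\ \gamma|\theta|^{1/2}-2x_h\bigr).
\end{equation}
Together with \eqref{eq:concave}, this shows that $\re\eps_h(z)=\eps_h(R)+\chi_h\ge\gamma\rho_h$. In the other direction, $|t_h(z)-t_h(z_0)|\le t_h(R)-t_h(e^{-1})\le x_h$, so $|\eps_h(z)|\le|\tau(z_0)|+2x_h\le C\rho_h$. Finally $|w|\le C(\delta_L+|\theta|)\le C\rho_h^2$. This proves part~(1).

\paragraph{Step 3: products.} For $0\le l\le L$ we have $e^{-2}\le R\,e^{\re t_{l-1}}=|t_l|<1$. Also $\sum_{l\le L}|\Delta_l|\le t_L(R)<1$, and $\beta(x)=e^{\OO(|x|)}$ for $|x|\le1$. Hence \eqref{eq:Drec} gives $|\Delta_h|\asymp|t_0\cdots t_h|$. With Step~1 this proves part~(3).

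Moreover $|t_{l+1}(z)|=t_{l+1}(R)\,e^{-\chi_l}$. By \eqref{eq:chi}, $\chi_l\ge\gamma|\theta|^{1/2}$ for all but $\OO(|\theta|^{-1/2})$ indices $l$, so $\chi_k+\dots+\chi_{h-1}\ge\gamma(h-k)|\theta|^{1/2}-C$. Part~(2) now follows from part~(3). \qed

\section{Proof of Proposition~\ref{prop:low}}\label{app:low}

\paragraph{Upper bounds.} The mappings of height $h$ have EGF $\Delta_h/(\eps_h\eps_{h-1})$, which is bounded by $\omega_h$ on $\Gamma_{h+1}$. Lemma~\ref{lem:coef} gives the first claim. Summing it, and arguing as in the proof of that lemma,
\[
\PP(\hgt(g)\le h)\le Ce^{-\vartheta^2n\delta_{h+1}}\sum_{L\ge1}\sqrt n\,L^{-2}e^{-\vartheta(1-\vartheta)n\delta_L}\le Ce^{-\vartheta^2n\delta_{h+1}} .
\]

\paragraph{Lower bound.} Write $\PP_\nu$ for the uniform measure on $\Sigma_\nu$. We use two published results.
\begin{itemize}
\item \cite{ap} Under $\PP_\nu$, the variable $\hgt(g)/\sqrt\nu$ converges in law to twice the maximum modulus of a Brownian bridge. This limit charges every interval $(0,x)$, and permutations have height $0$. Hence $\inf_{\nu\ge1}\PP_\nu(\hgt(g)\le x\sqrt\nu)>0$ for every $x>0$.
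\item \cite{lorden} For a renewal process with steps distributed as $X>0$, and for any $b\ge0$, the first renewal after $b$ exceeds $b$ by at most $\mathbb EX^2/\mathbb EX$ in expectation.
\end{itemize}
Let $z_h:=e^{\delta_h-1}$, and let $X$ have probability generating function $x\mapsto t_h(z_hx)$. The probability of a renewal at time $\nu\ge1$ is
\[
p_\nu=z_h^\nu\,[z^\nu]\frac1{1-t_h(z)}\asymp\frac{e^{\nu\delta_h}}{\sqrt\nu}\,\PP_\nu(\hgt(g)\le h),
\]
and $p_0=1$. It suffices to show that $p_n\ge\gamma/h$.

Let a dot denote $z\frac d{dz}$. Then $\dot t_l=t_l(1+\dot t_{l-1})$ and $\ddot t_l=t_l(1+\dot t_{l-1})^2+t_l\ddot t_{l-1}$. At $z_h$ we have $t_l\le1$ for $l\le h$, so $\dot t_l\le l+1$ and $\mathbb EX^2=\ddot t_h\le(h+1)^3$. Since $\dot t_h=\sum_{k=0}^ht_k\cdots t_h$, Lemma~\ref{lem:uniform}(3) gives $\mathbb EX\ge\dot t_h(e^{-1})\ge\gamma h$. Thus $\nu_0:=\lceil2\,\mathbb EX^2/\mathbb EX\rceil\le Ch^2$.

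By the first result, $p_\nu\ge\gamma/h$ for all $\nu\le\nu_0$. Let $n>\nu_0$. By the second result and Markov's inequality, the first renewal after $n-\nu_0$ occurs no later than $n$ with probability at least $\frac12$. Restarting the process there gives $p_n\ge\frac12\min_{\nu\le\nu_0}p_\nu\ge\gamma/h$. \qed

\section{Proof of Proposition~\ref{prop:crown}}\label{app:crown}

\paragraph{Step 1: a factorization.} For $k\ge-1$ put $Y_k(x,z):=\Phi^{k+1}(x)-t_k$. This series counts the trees of height exactly $k+1$, with the vertices on the last level marked by $x$ in place of $z$. Let $\mathcal L_\alpha$ be the map, linear over series in $z$, that replaces $x^r$ by the truncation of $t(z)^r$ to degrees at most $\alpha r$. Then $Y_k^\alpha=\mathcal L_\alpha Y_k$, and in particular $Y_k^1=\Delta_{k+1}$.

Since $Y_{-1}=x$ and $Y_{k+1}=t_{k+1}Y_k\,\beta(Y_k)$, we have
\[
Y_k=t_0\cdots t_k\,V_k,\qquad V_k:=x\prod_{l=-1}^{k-1}\beta(Y_l).
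\]
The functions $V_k$ and $V_{k+1}-V_k=V_k(\beta(Y_k)-1)$ are entire and have non-negative coefficients in $x$ and $z$. Put $Z_k^\alpha:=\mathcal L_\alpha V_k$, so that $Y_k^\alpha=t_0\cdots t_k\,Z_k^\alpha$.

\paragraph{Step 2: bounds on discs.} For $a\ge0$ we have $t(e^{-1-a})\le e^{-\sqrt{2a}}$, because $t=e^{-s}$ gives $a=s+e^{-s}-1\le s^2/2$. Take $a=1/(8\alpha^2)$. For $|z|\le e^{-1+a}$, multiplying the term of degree $\nu\le\alpha r$ by $e^{2a(\alpha r-\nu)}\ge1$ gives
\begin{equation}\label{eq:tilt}
|\mathcal L_\alpha x^r|\le\bigl(e^{2a\alpha}\,t(e^{-1-a})\bigr)^r\le x_*^{\,r},\qquad x_*:=e^{-1/(4\alpha)} .
\end{equation}
By Lemma~\ref{lem:uniform} we can choose $C_1$ so that $t_{k_0-1}(e^{-1})\ge x_*$ and $\delta_{k_0}\le a$ for all $\alpha\ge1$. Let $k\ge k_0$ and $R:=R_{2k}$. By monotonicity and Lemma~\ref{lem:uniform}(3),
\[
Y_k(x_*,R)\le t_{k+k_0}(R)-t_k(R)\le\min(1,\,C\alpha k^{-2}),\qquad V_k(x_*,R)\le C\alpha .
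\]
With \eqref{eq:tilt} and positivity of coefficients, this shows that $Z_k^\alpha$ is analytic for $|z|\le R_{2k}$ and that there
\begin{equation}\label{eq:Z}
|Z_k^\alpha|\le C\alpha,\qquad |Z_{k+1}^\alpha-Z_k^\alpha|\le C\alpha^2k^{-2}.
\end{equation}
Hence $Z_k^\alpha(e^{-1})$ increases to a limit $\zeta_\alpha\le C\alpha$ and lies within $C\alpha^2/k$ of it.

As $\alpha$ is arbitrary, $V_k(x,e^{-1})$ increases to a finite limit $V(x)$ for every $x\in[0,1)$. We have $\zeta_1=V(e^{-1})\ge e^{-1}$. The quotient in \eqref{eq:kappa} equals $V_{k-1}(x,e^{-1})/V_{k-1}(e^{-1},e^{-1})$, so $\mu=V/\zeta_1$. Monotone convergence and Lagrange's formula $[z^\nu]t^r=\frac r\nu\,\nu^{\nu-r}/(\nu-r)!$ give $\kappa(\alpha)=\zeta_\alpha/\zeta_1$. In particular $\kappa(1)=1$ and $\kappa(\alpha)\le C\alpha$.

\paragraph{Step 3: comparison with $\Delta_{k+1}$.} The disc $|z|\le R_{2l}$ contains the disc $|w|\le\gamma l^{-2}$. If $F$ is analytic and $|F|\le B$ on the former, the Schwarz lemma gives $|F(z)-F(e^{-1})|\le CB\min(1,l^2|w|)$ on it. We apply this to $Z_{k_0}^\alpha$ and to the increments in \eqref{eq:Z}. For $k\ge k_0$, $L\ge2k$ and $z\in\Gamma_L$ we get
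\[
|Z_k^\alpha(z)-\zeta_\alpha|\le C\alpha\min(1,\alpha^2|w|)+C\alpha^2\sum_{l=k_0}^{k-1}\min(l^{-2},|w|)+\frac{C\alpha^2}k\le C\alpha^2\Bigl(|w|^{1/2}+\frac1k\Bigr).
\]
The right side is at most $C\alpha^2\rho_k$. Using this estimate for the parameters $\alpha$ and $1$, we conclude that
\[
|Y_k^\alpha-\kappa(\alpha)\Delta_{k+1}|=|t_0\cdots t_k|\,|Z_k^\alpha-\kappa(\alpha)Z_k^1|\le\alpha^2k^{-3}\omega_k .
\]

\paragraph{Step 4: large $\alpha$.} At $z=e^{-1}$ we have $\Delta_{k+1}/\Delta_k\to1$ by \eqref{eq:Drec}, and therefore
\[
\mu(t_{h-1})=\lim_{k\to\infty}\frac{t_{k+h}-t_k}{\Delta_{k+1}}=h .
\]
As $1-t_{h-1}\sim2/h$ and $\mu$ increases, $\mu(x)\sim2/(1-x)$ as $x\uparrow1$. Karamata's Tauberian theorem gives $\sum_{r\le s}\mu_r\sim2s$.

Let $B_r$ have probability generating function $t(x/e)^r$, so that $\kappa(\alpha)=\sum_r\mu_r\,\PP(B_r\le\alpha r)$. By (T1), $\mathbb E\,e^{-sB_r/r^2}\to e^{-\sqrt{2s}}$. Thus $B_r/r^2$ converges in law to $\mathcal N^{-2}$, where $\mathcal N$ is standard normal. The limit law is continuous, so $\PP(B_r\le\alpha r)-\PP(\mathcal N^2\ge r/\alpha)\to0$ as $r\to\infty$, uniformly in $\alpha$. By \eqref{eq:tilt}, the terms with $r>s\alpha$ contribute at most $e^{-s/8}\mu(e^{-1/(8\alpha)})\le C\alpha e^{-s/8}$ to $\kappa(\alpha)$. Consequently
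\[
\frac{\kappa(\alpha)}\alpha\longrightarrow2\int_0^\infty\PP(\mathcal N^2\ge s)\,ds=2 .
\]
Since $\kappa$ is non-decreasing and $\kappa(1)=1$, also $\kappa(\alpha)\asymp\alpha$ for all $\alpha\ge1$. \qed

\end{document}
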